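\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Var}{\operatorname{Var}}

\title{An elementary proof of the length comparison theorem for Liouville first passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liouville first passage percolation (LFPP) with parameter $\xi\geq0$ measures the length of a path in $\ep\BB Z^2$ by summing $\ep e^{\xi h_\ep}$ along it, where $h_\ep$ is the circle average process of a Gaussian free field. Gwynne and Pfeffer (2019) compared the lengths of a path for two values of $\xi$, and deduced bounds for the dimension of Liouville quantum gravity and for the Euclidean dimension of LFPP geodesics. To cover all $\xi$, their proof needs an a priori bound for the distance exponent, which rests on the SLE$_4$ level lines of the field.

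We give a complete proof for all $\xi\geq0$ that uses no level line theory. The a priori bound follows from the Hex theorem and the Gaussian Poincar\'e inequality. The comparison then follows from the fact that a convex function on an interval is largest at an endpoint. Of the free field we use only two variance bounds and one reflection symmetry.
\end{abstract}

\section{Introduction}
\label{sec-intro}

Let $h$ be a Gaussian free field (GFF) in the plane and let $\gamma\in(0,2)$. \emph{Liouville quantum gravity} (LQG) is the random geometry with formal metric tensor $e^{\gamma h}(dx^2+dy^2)$. Its distance function was constructed in~\cite{DDDF,GM} as a limit of regularized metrics, known as \emph{Liouville first passage percolation} (LFPP). Its Hausdorff dimension $d_\gamma$ is known only at $\gamma=\sqrt{8/3}$, where it equals $4$.

Information about other values of $\gamma$ can be obtained by varying the parameter $\xi$ of LFPP. The main theorem of Gwynne and Pfeffer~\cite[Theorem 2.1]{GP} does this path by path: it bounds the $\wt\xi$-length of every simple path of small $\xi$-length, for $\wt\xi\leq\xi$. The purpose of this note is to simplify the proof of that theorem, which is restated as Theorem~\ref{thm-compare}.

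The existing proof has two parts. The first is an interpolation. In~\cite{GP}, one splits the path at a threshold value of the field, counts the vertices below the threshold, and optimizes. Contreras Hip and Zhuang~\cite{CZ} do the same in higher dimensions. The shortest version we know is in the introduction of Cardoso-Perell\'o and Contreras-Hip~\cite{CC}, who apply H\"older's inequality between $\xi$ and a negative parameter. They work with geodesics in the range of $\xi$ corresponding to $\gamma\in(0,2)$, and go on to improve the bounds of~\cite{GP} for $d_\gamma$.

The second part is to show that the distance exponent satisfies $\lambda(\xi)\geq-1$, so that the optimal interpolation parameter has the right sign. For $\xi\leq\sqrt2$, the expected length of a straight path is enough for this. For larger $\xi$ one needs a crossing that avoids the high values of the field; without one, the theorem can fail (Section~\ref{sec-example}). In~\cite{GP} this crossing is imported from~\cite[Lemma 5.3]{GHPR}, which rests on the coupling of the GFF with SLE$_4$~\cite{SS}. Similar crossings are available for the discrete GFF by way of Makarov's theorem~\cite{DL}, an isomorphism theorem~\cite{DGS}, or loop soups~\cite{FX}. Using those here would also require a comparison of the discrete and continuum fields, as in~\cite{Ang}.

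Our main simplification is in the second part. We replace the level line input by a short symmetry argument (Lemma~\ref{lem-apriori}): after one diagonal is added to each face of the grid, the lowest level at which the square can be crossed has mean zero, and its variance is at most the largest variance of the field at a vertex. The idea of applying a Gaussian variance inequality to a crossing level comes from the percolation theory of smooth Gaussian fields; see Rivera~\cite{Riv} and Muirhead, Rivera and Vanneuville~\cite{MRV}. For the first part we use a negative parameter as in~\cite{CC}, and claim no new idea beyond a normalization that removes the H\"older exponents and the optimization.

The proof relies on two classical facts, and on no result about LFPP, LQG or level sets of the GFF.
\begin{itemize}
\item \emph{The Hex theorem}~\cite{Gale}. Add to each face of a finite square grid its southwest--northeast diagonal, and color the vertices black and white. Then there is either a black left--right path or a white top--bottom path, and not both.
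\item \emph{The Gaussian Poincar\'e inequality}~\cite[Section 3.7]{BLM}. If $Z$ is a standard Gaussian vector in $\BB R^m$ and $\Phi:\BB R^m\to\BB R$ is $K$-Lipschitz, then $\Var\Phi(Z)\leq K^2$.
\end{itemize}

\subsection*{Definition of the model}

We work in the setting of~\cite{GP}. Thus $h$ is the whole-plane GFF with average zero on the unit circle, that is, the centered Gaussian field with covariance kernel
\begin{equation}\label{eqn-kernel}
-\log|u-v|+\log\max\{|u|,1\}+\log\max\{|v|,1\}.
\end{equation}
For $\ep\in(0,1)$, let $h_\ep(z)$ be its average over $\partial B_\ep(z)$. Let $\BB S^\ep:=\ep\BB Z^2\cap[0,1]^2$, viewed as a subset of $\BB C$ with nearest-neighbor edges, and note that $\#\BB S^\ep\leq4\ep^{-2}$. For $z\in\BB S^\ep$,
\begin{equation}\label{eqn-var}
\Var h_\ep(z)\leq\log\ep^{-1}+2
\qquad\text{and}\qquad
\Var\bigl(h_\ep(z+\ep)-h_\ep(z)\bigr)\leq2\log2 .
\end{equation}
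Both bounds follow from~\eqref{eqn-kernel}, since the average of $\log|u-\cdot|$ over $\partial B_\ep(w)$ is $\log\max\{|u-w|,\ep\}$. For the first, use that $|u|<e$ on $\partial B_\ep(z)$. In the second, the last two terms of~\eqref{eqn-kernel} drop out, leaving the average over $u\in\partial B_\ep(z+\ep)$ of $2\log\max\{|u-z|/\ep,1\}\leq2\log2$.

The \emph{LFPP length} of a path $P:\{0,\dots,N\}\to\BB S^\ep$ with parameter $t\in\BB R$ is
\[
L_h^{t,\ep}(P):=\sum_{j=0}^N\ep e^{t h_\ep(P(j))}.
\]
For $\xi\geq0$, let $D_h^{\xi,\ep}$ be the minimum of $L_h^{\xi,\ep}(P)$ over nearest-neighbor paths from the leftmost to the rightmost column of $\BB S^\ep$. The \emph{distance exponent} is
\begin{equation}\label{eqn-lambda}
\lambda(\xi):=\sup\Bigl\{\beta\in\BB R:\lim_{\ep\to0}\BB P\bigl[D_h^{\xi,\ep}\leq\ep^\beta\bigr]=1\Bigr\}.
\end{equation}

\begin{lem}\label{lem-apriori}
For every $\xi\geq0$, we have $-1\leq\lambda(\xi)\leq1$.
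\end{lem}

\begin{proof}
Let $\BB T^\ep$ be the graph obtained from $\BB S^\ep$ by adding the diagonals $\{z,z+\ep+i\ep\}$. The Hex theorem, applied for each $a\in\BB R$ with black set $\{h_\ep<a\}$, shows that
\begin{equation}\label{eqn-hex}
H:=\min_{\Gamma\text{ left--right}}\ \max_{z\in\Gamma}h_\ep(z)
=\max_{\Gamma\text{ top--bottom}}\ \min_{z\in\Gamma}h_\ep(z),
\end{equation}
where $\Gamma$ ranges over simple paths in $\BB T^\ep$. The reflection $\sigma(x+iy)=y+ix$ preserves $\BB T^\ep$ and exchanges the two kinds of crossing. By~\eqref{eqn-hex}, replacing $h$ by $-h\circ\sigma$ therefore replaces $H$ by $-H$. These two fields have the same law, so $\BB E[H]=0$.

Write $h_\ep(z)=\langle v_z,Z\rangle$ for $z\in\BB S^\ep$, with $Z$ a standard Gaussian vector and $|v_z|^2=\Var h_\ep(z)$. As a minimum of maxima of these linear functions, $H$ is a Lipschitz function of $Z$ with constant $\max_z|v_z|$. The Poincar\'e inequality and~\eqref{eqn-var} give $\BB E[H^2]\leq\log\ep^{-1}+2$. Hence $H/\log\ep^{-1}\to0$ in probability.

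Next,
\begin{equation}\label{eqn-sandwich}
\ep e^{\xi H}\leq D_h^{\xi,\ep}\leq\ep e^{\xi H}\sum_{z\in\BB S^\ep}\Bigl(1+e^{\xi(h_\ep(z+\ep)-h_\ep(z))}\Bigr).
\end{equation}
The lower bound holds because every left--right path has a vertex where $h_\ep\geq H$. For the upper bound, take a left--right path $\Gamma$ in $\BB T^\ep$ on which $h_\ep\leq H$, reroute each of its diagonals $\{z,z+\ep+i\ep\}$ through $z+\ep$, and erase loops. The result is a simple nearest-neighbor crossing contained in $\Gamma\cup(\Gamma+\ep)$, so its length is at most the right side of~\eqref{eqn-sandwich}.

By~\eqref{eqn-var}, the sum in~\eqref{eqn-sandwich} has expectation $O(\ep^{-2})$. By Markov's inequality and the estimate for $H$, for each $\delta>0$ we have $\ep^{1+\delta}<D_h^{\xi,\ep}\leq\ep^{-1-\delta}$ with probability tending to $1$.
\end{proof}

We can now define
\[
\alpha(\xi):=\sqrt{2+2\lambda(\xi)+\xi^2}-\xi .
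\]
Lemma~\ref{lem-apriori} and the definition give
\begin{equation}\label{eqn-alpha}
0\leq\alpha(\xi)\leq2
\qquad\text{and}\qquad
\lambda(\xi)=\xi\alpha(\xi)+\frac{\alpha(\xi)^2}{2}-1 .
\end{equation}

\section{Main results}
\label{sec-results}

The following is~\cite[Theorem 2.1]{GP}, with an explicit error probability and a single event for all $\wt\xi$. It is proved in Section~\ref{sec-proof}.

\begin{thm}[Length comparison]\label{thm-compare}
Let $\xi\geq0$, $\zeta>0$ and $\ep\in(0,1)$. Outside an event of probability at most $4e^4\ep^\zeta$, the following holds. If $P$ is a simple path in $\BB S^\ep$ and $L_h^{\xi,\ep}(P)\leq\ep^{\lambda(\xi)-\zeta}$, then
\begin{equation}\label{eqn-compare}
L_h^{\wt\xi,\ep}(P)\leq\ep^{\lambda(\xi)-(\xi-\wt\xi)\left(\sqrt{2+2\lambda(\xi)+\xi^2}-\xi\right)-\zeta}
\qquad\text{for all }\wt\xi\in[0,\xi].
\end{equation}
\end{thm}

The corollaries in this section are also due to Gwynne and Pfeffer. They are not used in the proof of the theorem; we record them because they take a simple form in terms of $\alpha$.

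\begin{cor}[Monotonicity of $\alpha$]\label{cor-mono}
For $0\leq\wt\xi\leq\xi$, we have $\lambda(\xi)-\lambda(\wt\xi)\leq(\xi-\wt\xi)\alpha(\xi)$. Equivalently, $\alpha$ is non-increasing.
\end{cor}

\begin{proof}
A crossing of minimal $\xi$-length is simple, and it satisfies the hypothesis of Theorem~\ref{thm-compare} with probability tending to $1$. Letting $\zeta\to0$ gives the inequality. By~\eqref{eqn-alpha}, it can be rewritten as
\[
\wt\xi\alpha(\xi)+\tfrac12\alpha(\xi)^2\leq\wt\xi\alpha(\wt\xi)+\tfrac12\alpha(\wt\xi)^2,
\]
and $a\mapsto\wt\xi a+a^2/2$ is strictly increasing on $[0,\infty)$.
\end{proof}

To obtain numerical bounds, one uses results of Ding and Gwynne~\cite[Theorems 1.2 and 1.5, Proposition 1.7]{DG}: the map $\gamma\mapsto\gamma/d_\gamma$ is increasing on $(0,2)$, $d_{\sqrt{8/3}}=4$, and
\begin{equation}\label{eqn-dg}
\lambda(\gamma/d_\gamma)=1-\frac{2+\gamma^2/2}{d_\gamma}.
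\end{equation}
In particular, $\lambda(1/\sqrt6)=1/6$.

\begin{cor}[Bounds for $\lambda$ and $d_\gamma$]\label{cor-bounds}
We have $\lambda(\xi)\leq\sqrt2\,\xi$ for all $\xi\geq0$. For $\xi\geq1/\sqrt6$ and $\gamma\in[\sqrt{8/3},2)$,
\[
\lambda(\xi)\leq\Bigl(\sqrt{\tfrac52}-\tfrac1{\sqrt6}\Bigr)\xi-\frac{\sqrt{15}-2}{6}
\qquad\text{and}\qquad
d_\gamma\leq\frac{12+(3\sqrt{10}-\sqrt6)\gamma+3\gamma^2}{4+\sqrt{15}} .
\]
The reverse inequalities hold for $\xi\in[0,1/\sqrt6]$ and $\gamma\in(0,\sqrt{8/3}]$.
\end{cor}

\begin{proof}
From $\lambda(0)=0$ and $\lambda(1/\sqrt6)=1/6$ we get $\alpha(0)=\sqrt2$ and $\alpha(1/\sqrt6)=\sqrt{5/2}-1/\sqrt6$. Compare $\alpha(\xi)$ with these values using Corollary~\ref{cor-mono}, and substitute in~\eqref{eqn-alpha}. For $d_\gamma$, take $\xi=\gamma/d_\gamma$ and use~\eqref{eqn-dg}.
\end{proof}

\begin{remark}
The other bounds for $\lambda$ listed in~\cite[Theorem 2.3]{GP} do not come from the comparison theorem. The quadratic ones follow from~\cite[Lemma 2.5]{DG}, and the constant bounds $-1/2\leq\lambda\leq1$ follow from~\cite[Lemma 5.3]{GHPR}. Lemma~\ref{lem-apriori} recovers the upper constant but gives $-1$ in place of $-1/2$. This is all that Theorem~\ref{thm-compare} requires. We do not reprove the bound $-1/2$, which enters that list only for $\xi>\sqrt{3/2}$.
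\end{remark}

\subsection*{Geodesic dimension}

At parameter $0$, the length of a path $P$ is $\ep$ times its number of vertices $\#P$. So the theorem also bounds the Euclidean size of short paths, and in particular of minimal crossings.

\begin{cor}[Size of short paths]\label{cor-geo}
Let $\xi\geq0$ and $\zeta>0$. With probability at least $1-4e^4\ep^\zeta$, every simple path $P$ in $\BB S^\ep$ with $L_h^{\xi,\ep}(P)\leq\ep^{\lambda(\xi)-\zeta}$ has
\begin{equation}\label{eqn-geo}
\#P\leq\ep^{-2+\alpha(\xi)^2/2-\zeta}.
\end{equation}
\end{cor}

\begin{proof}
Take $\wt\xi=0$ in~\eqref{eqn-compare} and simplify the exponent with~\eqref{eqn-alpha}.
\end{proof}

For $\xi=1/\sqrt6$, the resulting dimension bound is $2-\alpha(\xi)^2/2=(4+\sqrt{15})/6$.

\section{Proof of Theorem~\ref{thm-compare}}
\label{sec-proof}

We normalize the lengths so that the hypothesis and the conclusion become the same bound for one convex function, evaluated at two different points.

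\begin{proof}[Proof of Theorem~\ref{thm-compare}]
Write $\lambda=\lambda(\xi)$ and $\alpha=\alpha(\xi)$, and set
\[
W:=\ep^{2+\alpha^2/2}\sum_{z\in\BB S^\ep}e^{-\alpha h_\ep(z)} .
\]
By~\eqref{eqn-var} and~\eqref{eqn-alpha}, $\BB E[W]\leq4e^{\alpha^2}\leq4e^4$. By Markov's inequality, $W\leq\ep^{-\zeta}$ with probability at least $1-4e^4\ep^\zeta$. We work on this event.

Let $P$ be a path as in the statement. The function
\[
F(t):=\ep^{(\xi-t)\alpha-\lambda}L_h^{t,\ep}(P),\qquad t\in\BB R,
\]
is a sum of exponentials in $t$ with positive coefficients, so it is convex. The hypothesis on $P$ says that $F(\xi)\leq\ep^{-\zeta}$. By~\eqref{eqn-alpha}, and since $P$ visits each vertex at most once,
\[
F(-\alpha)=\ep^{1+\alpha^2/2}L_h^{-\alpha,\ep}(P)\leq W\leq\ep^{-\zeta}.
\]
Hence $F\leq\ep^{-\zeta}$ on $[-\alpha,\xi]$. This interval contains $[0,\xi]$ because $\alpha\geq0$, and the inequality $F(\wt\xi)\leq\ep^{-\zeta}$ is~\eqref{eqn-compare}.
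\end{proof}

\section{The role of the a priori bound}
\label{sec-example}

Apart from the sign of $\alpha$, each of the interpolation arguments mentioned in Section~\ref{sec-intro} rests on the variance of the field at a single point. The following example shows that this variance alone does not imply the theorem for any $\xi>\sqrt2$. A complete proof must therefore contain a further input, such as Lemma~\ref{lem-apriori}.

Replace $h_\ep$ by the field equal to $X_k$ on the $k$th column of $\BB S^\ep$, where the $X_k$ are independent centered Gaussians of variance $\log\ep^{-1}$. Fix $\xi>\sqrt2$, and define $\lambda$ and $\alpha$ for this field as before. The crossing distance is $D=\ep\sum_ke^{\xi X_k}$, and
\[
e^{\xi\max_kX_k}\leq\sum_ke^{\xi X_k}\leq\Bigl(\sum_ke^{\sqrt2X_k}\Bigr)^{\xi/\sqrt2}.
\]
Here $\max_kX_k/\log\ep^{-1}\to\sqrt2$ in probability, and the last sum has expectation $O(\ep^{-2})$. Hence $\lambda=1-\sqrt2\,\xi<-1$, and $\alpha=\sqrt{2+(\xi-\sqrt2)^2}-\xi$ is negative.

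Let $P$ start at the origin and visit the columns from left to right, running through column $k$ from one end to the other if $X_k\leq0$, and using a single vertex of it otherwise. This path is simple. With probability tending to $1$, it has at least $\ep^{-2}/3$ vertices and its $\xi$-length is at most $D+4\ep^{-1}\leq\ep^{\lambda-\zeta}$. When $\zeta<\alpha^2/2$, this violates~\eqref{eqn-geo}, which is the case $\wt\xi=0$ of~\eqref{eqn-compare}.

\end{document}
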